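\documentclass[preprint,12pt]{elsarticle}
\usepackage{amssymb,amsmath,amsthm,mathtools}
\usepackage{hyperref}

\swapnumbers
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\pr}{\mathrm{pr}}
\newcommand{\interior}{\mathrm{int}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{conjec}[thm]{Conjecture}
\newtheorem{result}[thm]{Result}

\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}
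\newtheorem{rem}[thm]{Remark}
\newtheorem{question}[thm]{Question}

\begin{document}

\begin{frontmatter}

\title{The Bott--Samelson theorem fails for Finsler $Z^x$ manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A Riemannian or Finsler manifold is a $Z^x$ manifold if every geodesic issuing from the point $x$ comes back to $x$. When the geodesics come back at a common time and the dimension is at least $2$, theorems of Bott--Samelson type show that the fundamental group is finite and that the universal cover has the cohomology ring of a compact rank one symmetric space. Bauermeister conjectured that these conclusions need no assumption on the return times, for geodesic flows and more generally for Reeb flows. We show that both conclusions can fail. There are reversible Finsler $Z^x$ metrics on $S^1\times S^{4k}$ for all $k\geq1$, and Finsler $Z^x$ metrics on $S^2\times S^m$ for all $m\geq 3$, arbitrarily $C^\infty$-close to the product metrics. In the other direction, we prove that the fundamental group of every Riemannian or Finsler $Z^x$ manifold has subexponential growth and virtual first Betti number at most one. It is therefore virtually cyclic unless it has intermediate growth.
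\end{abstract}

\end{frontmatter}

\section{Introduction}

Finsler metrics in this paper are defined on connected manifolds and are smooth off the zero section, fibrewise strongly convex and forward complete. Such a metric is \textit{reversible} if opposite vectors have the same length. Complete Riemannian metrics are a special case. Geodesics have unit speed, and CROSS stands for compact rank one symmetric space.

\begin{defin}[$Z^x$ and $Y^x_l$ manifolds]
Let $M$ be a Finsler manifold and $x\in M$. We call $M$ a \textit{$Z^x$ manifold} if each geodesic $c$ with $c(0)=x$ satisfies $c(t)=x$ for some $t>0$. If one number $t=l$ works for all of these geodesics, we call $M$ a \textit{$Y^x_l$ manifold}.
\end{defin}

In the Riemannian case these notions go back to Besse \cite[Definitions 7.7]{Besse}. The topology of $Y^x_l$ manifolds is very restricted. The basic question about $Z^x$ manifolds is whether the restrictions come from the return of the geodesics alone, or from the fact that they return together. Bauermeister \cite{Bau1} proved that a Riemannian $Z^x$ manifold of dimension at least $2$ has finite fundamental group if its return times are bounded. For the general case he proposed the following.

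\begin{conjec}[{\cite[Conjecture 6.1]{Bau1}}]\label{conj}
Let $\dim M\geq 2$ and $x,y\in M$. Suppose that, for some contact form defining the standard contact structure of the spherical cotangent bundle $S^*M$, every Reeb orbit starting on $S_x^*M$ meets $S^*_yM$ at a positive time. Then $M$ is compact, $\pi_1(M)$ is finite, and the universal cover of $M$ has the integral cohomology ring of a CROSS.
\end{conjec}

The case $x=y$ is the contact version of the $Z^x$ condition. In this case each orbit has to return infinitely often, so the hypothesis constrains the flow for all time. We show that the conjecture fails even here, and even for Finsler geodesic flows. We then see that most of the statement about the fundamental group can be saved.

\section{Main Results}

The first two results are the counterexamples.

\begin{result}[Theorem \ref{thm:examples}(i)]\label{res:1}
Let $k\geq 1$ and $x\in S^1\times S^{4k}$. Every $C^\infty$-neighborhood of the product metric contains a reversible Finsler metric for which $S^1\times S^{4k}$ is a $Z^x$ manifold.
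\end{result}

\begin{result}[Theorem \ref{thm:examples}(ii)]\label{res:2}
Let $m\geq 3$ and $x\in S^2\times S^m$. Every $C^\infty$-neighborhood of the product metric contains a Finsler metric for which $S^2\times S^m$ is a $Z^x$ manifold.
\end{result}

\begin{result}[Corollary \ref{cor:contact}]
Conjecture \ref{conj} is false for closed $M$ and $x=y$. Its assertions about the fundamental group and about the cohomology ring both fail.
\end{result}

The last result needs no bound on the return times and applies in particular to Riemannian metrics. Finite groups count as virtually cyclic.

\begin{result}[Theorem \ref{thm:group}, Corollary \ref{cor:surface}]\label{res:4}
The fundamental group of a $Z^x$ manifold has subexponential growth, and each of its finite index subgroups has first Betti number at most $1$. It is thus virtually cyclic or of intermediate growth. A $Z^x$ surface is diffeomorphic to $S^2$ or $\R P^2$.
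\end{result}

By Result \ref{res:1}, the bound on the Betti number is attained by reversible Finsler metrics in dimension $5$. We do not obtain Riemannian counterexamples. The Riemannian cases that remain open are listed in Section \ref{sec:contact}.

\section{Related results about returning geodesics and recurrence}

Bott \cite{Bott} and Samelson \cite{Samelson} studied manifolds in which the geodesics through a point are closed and of equal length. B\'erard-Bergery \cite{BB} extended their work to Riemannian $Y^x_l$ manifolds. The following version for Reeb flows covers closed Finsler $Y^x_l$ manifolds.

\begin{thm}[Frauenfelder--Labrousse--Schlenk \cite{FLS}]
Let $M$ be closed and of dimension at least $2$. If a Reeb flow on $S^*M$ maps a fibre onto itself at some positive time, then $\pi_1(M)$ is finite and the universal cover of $M$ has the integral cohomology ring of a CROSS.
\end{thm}

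Dahinden \cite{Dahinden} treats positive Legendrian loops. Returns that are simultaneous but only approximate are considered by Chernov, Kinlaw and Sadykov \cite{CKS} and by Bauermeister \cite{Bau2}. For returns at different times, the closest earlier work is \cite{Bau1}. Besides the result on bounded return times, it shows that Riemannian $Z^x$ manifolds are compact and that analytic ones are $Y^x_l$ manifolds.

Our examples use the approximation by conjugation method of Anosov and Katok \cite{AK}, which Katok \cite{Katok} applied to Finsler metrics on spheres. The idea of conjugating a complicated map so that it becomes cheap in the $C^r$ norm comes from the study of distortion in diffeomorphism groups; see Avila \cite{Avila} and Militon \cite{Militon}. Lagrangian Poincar\'e recurrence \cite{GG} asks that iterates of a Lagrangian merely intersect it. This holds for Anosov--Katok pseudo-rotations \cite{JS} and fails in general \cite{BS}. We need every point of the Lagrangian to return, and our maps have a twist that no small perturbation removes.

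The proof of Result \ref{res:4} uses calibrated curves, as in the work of Bangert \cite{Bangert}, Mather \cite{Mather} and Fathi \cite{Fathi}. A related theorem for Cayley graphs says that groups with finitely many Busemann points are virtually cyclic \cite{BRY}.

\begin{rem}[outline of the construction]
For a product of two round spheres, the geodesic flow has a return map that is a shear $(I,\theta)\mapsto(I,\theta+\rho(I))$ in two variables and the identity in the others. We add a slow rotation in the other variables, conjugated so that it carries the fibre over $x$, piece by piece, into a small reserved zone of that fibre. This takes a long time $T$, during which a shear of size $T$ builds up. Section \ref{sec:shear} shows that this shear can be undone exactly, at a total $C^r$ cost of $o(T)$. The reserved zone has to be deformed slightly to receive the pieces, so its own points are treated at the next stage, with a new zone. This induction is in Section \ref{sec:closing}. Section \ref{sec:examples} turns the resulting maps into metrics.
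\end{rem}

\section{The Fundamental Group of a $Z^x$ Manifold}

In this section $M$ is a $Z^x$ manifold, $X$ is its universal cover with the possibly asymmetric distance $d$, $\Gamma$ is the deck group, and $o\in X$ is a lift of $x$. Put $|g|=d(o,go)$. A \textit{ray} is a geodesic on $[0,\infty)$ all of whose segments minimize. Let $K$ be the compact set of unit vectors $v\in T_oX$ whose geodesic $c_v$ is a ray.

\begin{lem}\label{lem:rays}
The manifold $M$ is compact, every geodesic from $o$ meets $\Gamma o$ at arbitrarily large times, and $K$ is countable.
\end{lem}
\begin{proof}
A non-compact $M$ would contain a ray from $x$, which cannot return. A geodesic that has returned to $x$ returns again, and the lengths of geodesic loops at $x$ are bounded below. This gives the second claim. If $v\in K$ and $c_v(t)\in\Gamma o$ with $t>0$, then $\exp_o$ is a local diffeomorphism at $tv$, because rays have no conjugate points. So $tv$ is an isolated point of $\exp_o^{-1}(\Gamma o)$, and there are only countably many such points.
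\end{proof}

\begin{lem}\label{lem:growth}
The group $\Gamma$ has subexponential growth.
\end{lem}
\begin{proof}
Assume that $\Gamma$ is infinite, fix $s>0$, and write $K=\{v_1,v_2,\dots\}$. Choose $t_i>1$ and $g_i\in\Gamma$ with $c_{v_i}(t_i)=g_io$ and $\sum_i e^{-s(t_i-1)}\leq \frac12$. Finitely many of the open sets $\{v\mid d(g_io,c_v(t_i))<1\}$ cover $K$. The initial vectors of longer and longer minimizing segments accumulate only on $K$. Hence there is $R_0$ such that, if $|g|>R_0$, a minimizing segment from $o$ to $go$ starts in one of these finitely many sets, and $|g|>t_i$ for the corresponding $i$. Then
$$|g_i^{-1}g|=d(g_io,go)\leq |g|-(t_i-1).$$
The sums $p(R)=\sum_{|g|\leq R}e^{-s|g|}$ therefore satisfy $p(R)\leq p(R_0)+\frac12p(R)$, so they are bounded. Thus $\#\{g\mid |g|\leq R\}=O(e^{sR})$ for every $s>0$. Finally, $|g|$ is at most a constant times the word length of $g$.
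\end{proof}

\begin{lem}\label{lem:betti}
If $\Gamma'\subseteq\Gamma$ has finite index, then $\dim\Hom(\Gamma',\R)\leq 1$.
\end{lem}
\begin{proof}
All group elements in this proof lie in $\Gamma'$. For $g\neq1$ let $\ell(g)=\min_z d(z,gz)$. For $\varphi\in\Hom(\Gamma',\R)$ let $\|\varphi\|=\sup_{g\neq 1}\varphi(g)/\ell(g)$. This is finite, since $\varphi$ is represented by a closed $1$-form on the compact manifold $X/\Gamma'$. It is convex, positively homogeneous, and positive for $\varphi\neq0$. So $\mathcal S=\{\|\varphi\|=1\}$ is homeomorphic to a sphere. Fix $\varphi\in\mathcal S$.

The function $b_0(z)=\inf_g(d(o,gz)-\varphi(g))$ is finite and satisfies
\begin{equation}\label{eq:dominated}
b_0(z')-b_0(z)\leq d(z,z'),\qquad b_0(gz)=b_0(z)+\varphi(g).
\end{equation}
Given $T>1$, choose $g$ with $\varphi(g)>(1-1/T)\ell(g)$. Along a $g$-periodic unit speed curve of period $\ell(g)$, the function $b_0$ grows at an average rate above $1-1/T$. So it grows by at least $T-1$ on some arc of length $T$. Moving the ends of this arc a bounded distance to points of $\Gamma' o$, we find $g_T$ with $\varphi(g_T)\geq T-C$ and $|g_T|\leq T+C$, where $C$ is independent of $T$. Consequently
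$$b(z)=\limsup_{|g|\to\infty}\big(\varphi(g)-d(z,go)\big)$$
is finite. It also satisfies \eqref{eq:dominated}.

Call a piecewise smooth unit speed curve \textit{calibrated} if $b$ increases along it at unit rate. Such a curve minimizes, so it is a geodesic without corners. A calibrated ray starts at every $z$: take a limit of minimizing segments from $z$ to points $go$ realizing the upper limit. Choose one at each point of $\Gamma o$, equivariantly under $\Gamma'$. Let $\Phi(z)$ be the next point of $\Gamma o$ on the ray chosen at $z$. Since calibrated curves have no corners, the ray chosen at $\Phi(z)$ continues the ray chosen at $z$. It follows that $\Phi$ is injective, so it induces a permutation of the finite set $\Gamma'\backslash\Gamma o$. Some iterate of $\Phi$ thus sends $o$ into $\Gamma'o$. The ray $c_v$ chosen at $o$ then satisfies
$$gc_v(s)=c_v(s+t)\ \text{ for all }s,\qquad \varphi(g)=t,$$
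for some $g$ and some $t>0$.

For each $v\in K$ that projects to a closed geodesic of $X/\Gamma'$, let $t_v$ be its least period and $g_v$ the corresponding deck transformation. We have shown that the countably many closed sets $\mathcal S_v=\{\varphi\in\mathcal S\mid\varphi(g_v)=t_v\}$ cover $\mathcal S$. They are pairwise disjoint. Indeed, if $\varphi\in\mathcal S_v\cap\mathcal S_w$, then $c_v$ and $c_w$ are calibrated on all of $\R$ by \eqref{eq:dominated}, and following $c_v$ up to $o$ and $c_w$ afterwards shows that $v=w$. No $\mathcal S_v$ equals $\mathcal S$, because it lies in an affine hyperplane missing the origin. By Sierpi\'nski's theorem \cite{Sierpinski}, a compact connected metric space has no partition into countably many, and at least two, non-empty closed sets. Hence $\mathcal S$ is not a sphere of positive dimension.
\end{proof}

\begin{thm}\label{thm:group}
Let $M$ be a Riemannian or Finsler $Z^x$ manifold. Then $\pi_1(M)$ has subexponential growth and every finite cover of $M$ has first Betti number at most $1$. In particular, $\pi_1(M)$ is virtually cyclic or has intermediate growth.
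\end{thm}
\begin{proof}
The first assertion is Lemmas \ref{lem:growth} and \ref{lem:betti}. If the growth is polynomial, then by Gromov's theorem \cite{Gromov} there is a nilpotent subgroup of finite index. A finitely generated nilpotent group with first Betti number at most $1$ is virtually cyclic.
\end{proof}

\begin{cor}\label{cor:surface}
A $Z^x$ surface is diffeomorphic to $S^2$ or $\R P^2$.
\end{cor}
\begin{proof}
Every other closed surface has a finite cover with first Betti number at least $2$.
\end{proof}

\section{Cancelling a Shear}\label{sec:shear}

Let $\TT=\R/2\pi\Z$. In this section and the next we fix a bounded open interval $\cI$ and a smooth function $\rho:\cI\to\R$. For a symplectic manifold $(W,\omega_W)$ we put
$$\cP(W)=\cI\times\TT\times W,\qquad \omega=dI\wedge d\theta+\omega_W,$$
and define the \textit{shear} by $\Sigma(I,\theta,w)=(I,\theta+\rho(I),w)$. Our sign convention is $\omega(X_H,\cdot)=-dH$, so that $\dot\theta=\partial_IH$.

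\textit{All Hamiltonians on $\cP(W)$ will be independent of $\theta$.} Their flows preserve $I$, descend to $\cI\times W$, and commute with $\Sigma$. The shear is itself generated by a function of $I$. For an open set $\Omega\subseteq\cI\times W$, let $\cG(\Omega)$ be the group of maps of $\cP(W)$ generated by time-dependent Hamiltonians with compact support in $\Omega$. Two maps \textit{agree near} a subset of $\cI\times W$ if they agree near its preimage in $\cP(W)$. We fix a smooth function $\chi:\R\to[0,1]$ that equals $1$ on $[-2,2]$ and is supported in $[-3,3]$.

Let $D=(-4,4)^2$ and $D_0=[-\frac14,\frac14]^2$, with coordinates $(q,p)$ and symplectic form $c\,dp\wedge dq$ for a constant $c>0$.

\begin{lem}\label{lem:planar}
For each integer $r\geq1$ there are integers $N=N(r)$ and $\ell=\ell(r)$ with the following property. Let $\Delta\subset\cI$ be a compact interval, let $\nu$ be a sufficiently large integer, and put $T=\nu^{2r}$. Then $\Delta\times D_0$ is a union of compact sets $E_1,\dots,E_N$ such that, for every $a\leq N$ and every integer $k$ with $|k|\leq T$, the map $\Sigma^{-k}$ agrees near $E_a$ with a composition of $\ell$ time-one maps of autonomous Hamiltonians $g$ on $\cI\times D$. These vanish outside $\cI\times[-3,3]^2$ and satisfy
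\begin{equation}\label{eq:tame}
|g|\leq C,\qquad \|g\|_{C^i}\leq C\nu^{2i-1}\quad(1\leq i\leq r),
\end{equation}
with $C$ independent of $\nu$ and $k$.
\end{lem}
\begin{proof}
Only the values of $\rho$ near $\Delta$ matter, so we may assume $\rho\in C_c^\infty(\R)$. Put $L=2r^2-1$ and $\mu=\nu^{L+1}=T^r$.

\textit{Step 1: the sets $E_a$.} Given $(I,q,p)\in\Delta\times D_0$, put $y_{j,0}=p+j\nu I$ for $0\leq j\leq r$. Choose integers $n_{j,i}$ for $1\leq i\leq L$, and integers $m,m'$, such that the numbers
$$y_{j,i}=\nu y_{j,i-1}-n_{j,i},\qquad \eta=\mu I-m,\qquad TI-m'$$
all lie in $[-\frac12,\frac12]$. Since $y_{j,L}\equiv\nu^Lp+j\mu I$ modulo $\Z$, the number
\begin{equation}\label{eq:carry}
e_j=y_{0,L}+j\eta-y_{j,L}
\end{equation}
is an integer, and $|e_j|\leq r+1$. The \textit{type} of this choice consists of the $e_j$ and the residues modulo $8$ of the $n_{j,i}$, $m$ and $m'$. The number $N$ of possible types depends only on $r$. Let $E_a$ be the set of points admitting a choice of type $a$. It is compact and does not depend on $k$. Fix $a$ and $k$. The residues determine the integers $n_{j,i},m,m'$ on $E_a$. These extend to locally constant functions of $(I,p)$ near $E_a$, and \eqref{eq:carry} still holds there. Sums over $n$, $m$ or $m'$ below run over the residue class prescribed by the type.

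\textit{Step 2: a local generator for $\Sigma^{-k}$.} Let $l_{m'}$ be an integer nearest to $k\rho(m'/T)/2\pi$, and put
$$\sigma(I)=\sum_{m'}\chi(TI-m')\big(2\pi l_{m'}-k\rho(I)\big).$$
Then $\sigma\equiv-k\rho$ modulo $2\pi$ near $E_a$. As $|k|\leq T$, we have $\|\sigma\|_{C^i}\leq C_iT^i$ for all $i\geq0$. Near $E_a$ the map $\Sigma^{-k}$ is thus the time-one map of $\int_{m/\mu}^I\sigma$. Since $m/\mu=I-\eta/\mu$, Taylor's formula gives
\begin{equation}\label{eq:taylor}
\int_{m/\mu}^I\sigma=\sum_{i=1}^r\sigma_i(I)\eta^i+\mathcal R(I,\eta),\qquad \sigma_i=\frac{(-1)^{i-1}\sigma^{(i-1)}}{i!\,\mu^i},
\end{equation}
where
$$\mathcal R(I,\eta)=\frac{(-1)^r\eta^{r+1}}{r!\,\mu^{r+1}}\int_0^1(1-t)^r\sigma^{(r)}(I-t\eta/\mu)\,dt.$$
We have $|\sigma_i|\leq C/\mu$ and $\|\sigma_i\|_{C^r}\leq CT^{r+i-1}\mu^{-i}\leq C$. The Hamiltonian
$$g_*=\chi(q)\chi(p)\sum_m\chi(\mu I-m)\,\mathcal R(I,\mu I-m)$$
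has $C^r$ norm at most $CT^r\mu^{-r-1}\mu^r=C$, because each derivative costs a factor $O(\mu)$. It equals $\mathcal R(I,\eta)$ near $E_a$. It remains to produce the polynomial part of \eqref{eq:taylor}.

\textit{Step 3: making $y_{j,L}$ a coordinate.} Let $\beta(q,p)$ be supported in the disc of radius $3$ and equal to $\frac{\pi c}4(q^2+p^2)$ on the disc of radius $2$. On the smaller disc its time-one map is $(q,p)\mapsto(p,-q)$. The Hamiltonian
\begin{equation}\label{eq:strip}
\nu^{-1}\chi(p)\sum_{n\equiv n_{j,1}}\beta\big(q,\nu(p+j\nu I)-n\big)
\end{equation}
satisfies \eqref{eq:tame}. Consider a point with $|q|\leq1$, $|p|\leq\frac23$ and $|y_{j,1}|\leq\frac23$. The flow of \eqref{eq:strip} rotates the pair $(q,y_{j,1})$ through a quarter turn, while $p$ changes by $O(1/\nu)$. We follow it by the time-one map of $-\beta$. The resulting point has $|q|\leq1$, and its $p$-coordinate is the original value of $y_{j,1}$. Now repeat these two operations for $i=2,\dots,L$, using the residue of $n_{j,i}$ and omitting the term $j\nu I$ in \eqref{eq:strip}. We obtain a composition $\Psi_j$ of $2L$ time-one maps. If $(I,p)$ is near the projection of $E_a$ and $|q|<1$, then $\Psi_j(I,\theta,q,p)$ has $q$-coordinate in $[-1,1]$ and $p$-coordinate $y_{j,L}$.

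\textit{Step 4: finite differences.} For $0\leq j\leq r$ put
$$A_j(I,y)=\sum_{i=1}^r\frac{(-1)^{i-j}}{i!}\binom ij\sigma_i(I)y^i,\qquad g_j=\chi(q)\chi(p)A_j(I,p+e_j).$$
The $g_j$ are bounded in $C^r$. The identity $\sum_j(-1)^{i-j}\binom ij(y+j\eta)^i=i!\,\eta^i$ gives
\begin{equation}\label{eq:difference}
\sum_{j=0}^rA_j(I,y+j\eta)=\sum_{i=1}^r\sigma_i(I)\eta^i\quad\text{for all }y.
\end{equation}
Let $\phi_j$ be the time-one map of $g_j$. Then $\Psi_j^{-1}\phi_j\Psi_j$ is the time-one map of $g_j\circ\Psi_j$. On the region described at the end of Step 3, this function equals $A_j(I,y_{0,L}+j\eta)$, by \eqref{eq:carry}. There it depends only on $(I,p)$. Its flow fixes $I$ and $p$, and moves $q$ at speed $O(\nu^L/\mu)=O(1/\nu)$. For large $\nu$, a point near $E_a$ therefore stays in the region when we apply these $r+1$ flows and the flow of $g_*$ in succession. The flows commute there, so their composition is the time-one map of the sum of their Hamiltonians. By \eqref{eq:taylor} and \eqref{eq:difference} this sum is $\int_{m/\mu}^I\sigma$. We have used $\ell=(r+1)(4L+1)+1$ maps.
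\end{proof}

The composition in Lemma \ref{lem:planar} has very large derivatives. With one more degree of freedom, we can cut it off in such a way that a given function $J$ sees only one factor at a time.

\begin{defin}[box]
Let $\dim W\geq4$ and let $J$ be a function on $W$. A \textit{box} is a relatively compact open set $Q=\Delta^+\times\Xi\times D\subset\cI\times W$, where $\Delta^+$ is an interval, $\Xi$ is a symplectic ball, $\Xi\times D$ is a symplectic product chart of $W$, and $J$ does not depend on $(q,p)\in D$. A box comes with a \textit{core} $\Delta\times\Xi_0\times D_0$, where $\Delta\subset\Delta^+$ is a compact interval and $\Xi_0\subset\Xi$ is compact.
\end{defin}

\begin{prop}\label{prop:box}
Let $Q$ be a box, and let $r$, $N$, $\nu$ and $T$ be as in Lemma \ref{lem:planar}. The core of $Q$ is a union of compact sets $E_1,\dots,E_N$ such that, for every $a$ and every integer $|k|\leq T$, some $h\in\cG(Q)$ agrees with $\Sigma^{-k}$ near $E_a$ and satisfies
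$$\|J\circ h^{-1}-J\|_{C^r}\leq CT/\nu,$$
with $C$ independent of $\nu$ and $k$.
\end{prop}
\begin{proof}
Take the products of $\Xi_0$ with the sets of Lemma \ref{lem:planar}. Let $g_1,\dots,g_\ell$ now denote all the Hamiltonians of that lemma, in the order in which they are applied. Fix $\beta_1,\dots,\beta_\ell\in C_c^\infty(\Delta^+\times\Xi)$ with $\beta_\ell=1$ near $\Delta\times\Xi_0$ and $\beta_l=1$ near $\supp\beta_{l+1}$. Let $h_l$ be the time-one map of $\beta_lg_l$, and let $h=h_\ell\circ\dots\circ h_1$. Then $h=\Sigma^{-k}$ near $E_a$.

The functions $\beta_l$ and $g_l$ Poisson commute, so both are constant along the flow of their product. Hence $h_l^{-1}$ moves $\xi\in\Xi$ by the flow of $\beta_l(I,\cdot)$ for the time $-g_l(I,q,p)$. So $J\circ h_l^{-1}$ is a fixed smooth function of $(I,\xi,g_l(I,q,p))$. By \eqref{eq:tame} and the chain rule, $\|J\circ h_l^{-1}-J\|_{C^r}\leq C\nu^{2r-1}=CT/\nu$.

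The sets $\supp d\beta_l$ are pairwise disjoint, and off their union no factor changes $\xi$. Suppose that $(I,\xi)$ is near $\supp d\beta_l$. In $h^{-1}=h_1^{-1}\circ\dots\circ h_\ell^{-1}$, the factors applied before $h_l^{-1}$ fix the point, and those applied after it leave $\xi$ unchanged. Thus $J\circ h^{-1}=J\circ h_l^{-1}$ there, and the estimate follows.
\end{proof}

\section{Lagrangians All of Whose Points Return}\label{sec:closing}

\begin{defin}[admissible circle action]
Let $Y$ be a closed connected manifold of dimension $n\geq2$ with a non-trivial action of $\R/\Z$ that is free outside its fixed set. Let $R_s$ be the lifted action on $T^*Y$ and $J$ its fibrewise linear Hamiltonian. The action is \textit{admissible} if there is a function $u_*$ on $Y$ such that the graph of $du_*$ contains no fixed point of $R$.
\end{defin}

Fix an admissible action and an invariant Riemannian metric on $Y$, and write points of $T^*Y$ as $(y,\zeta)$. Fix also $\tau\in C_c^\infty((1,2))$ with $\int\tau=1$. The aim of this section is the following theorem.

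\begin{thm}\label{thm:local}
Let $\varepsilon,\delta>0$ and $r_0\geq1$. There are $\alpha\in\R$ and a smooth function $F(t,I,y,\zeta)$ on $\R\times\R\times T^*Y$, supported in $[0,3]\times\overline{\cI}\times\{|\zeta|\leq\varepsilon\}$, with $|\alpha|+\|F\|_{C^{r_0}}<\delta$ and the following property. Let $\phi$ be the map of $\cP(T^*Y)$ generated by $\alpha\tau(t)J+F$ over $0\leq t\leq3$. Then every point of $\Lambda=\{\theta=0,\ \zeta=0\}$ has a positive iterate and a negative iterate under $\Sigma\circ\phi$ that lie in $\Lambda$.
\end{thm}

Let $W$ be the set of non-fixed points of $R$ in $\{|\zeta|<\varepsilon\}$. It is connected, since the fixed set has codimension at least $2$, and the action on it is free. Write $\cG=\cG(\cI\times W)$ and $\cB=\cI\times Y$. A function $v$ on $\cB$ defines a Lagrangian embedding
$$\iota_v:\cB\to\cP(T^*Y),\qquad\iota_v(I,y)=(I,-\partial_Iv,y,d_yv).$$
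We call $v$ \textit{allowed} if $\iota_v$ takes values in $\cP(W)$. This property persists under small changes supported in a fixed compact set.

\subsection{Moving the pieces of a Lagrangian}

Let $W'$ be any symplectic manifold of dimension $2n\geq4$, and let $\Omega\subseteq\cI\times W'$ be open. A \textit{patch} in $\Omega$ over a compact interval $\Delta$ is a Lagrangian embedding $e:\Delta\times\mathbb D^n\to\cP(W')$ that preserves $I$ and whose projection to $\cI\times W'$ is an embedding into $\Omega$. Here $\mathbb D^n$ is the closed disc. The \textit{axis} of $e$ is the projection of $e(\cdot,0)$, which is a section of $\Omega$ over $\Delta$. Patches are \textit{separated} if their projections are pairwise disjoint.

\begin{lem}\label{lem:patch}
Let $(e_l)$ and $(e'_l)$ be two finite families of separated patches in $\Omega$. Suppose that for each $l$ the patches $e_l$ and $e_l'$ lie over the same interval, and that their axes are homotopic through sections of $\Omega$. Then some $h\in\cG(\Omega)$ satisfies $h\circ e_l=e'_l$ for all $l$.
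\end{lem}
\begin{proof}
Write a patch as $(I,\theta(I,y),w(I,y))$. Each $w(I,\cdot)$ is a Lagrangian embedding of the disc. Conversely, for any smooth family of Lagrangian embeddings we have $w^*\omega_{W'}=dI\wedge\beta_I$ with $\beta_I$ a closed form on the disc, and the patch condition is $d_y\theta=-\beta_I$. So a patch is the same as such a family together with an arbitrary function $\theta(\cdot,0):\Delta\to\TT$.

We first join the two families by a path of separated families. The homotopies of the axes depend on two parameters $(I,t)$, and $\dim W'>2$. By general position we may assume that the axes stay disjoint at all times. Choose Darboux charts centred at the points of the homotopies and depending smoothly on $(I,t)$. In these charts, rescaling deforms $w(I,\cdot)$ near $0$ to its differential at $0$. The space of linear Lagrangian embeddings $\R^n\to\R^{2n}$ is connected, so any two families of them over an interval are homotopic. This connects the germs of $e_l$ and $e'_l$ along the axes. If we begin by shrinking the discs sufficiently and end by enlarging them again, we obtain a smooth path $e_{l,t}$ of separated patches in $\Omega$.

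The covector field $-\omega(\partial_te_{l,t},\cdot)$ annihilates $\partial_\theta$, because $I$ is preserved. It therefore defines a section of $T^*\Omega$ along the projected patch. Its restriction to the patch is closed by the Lagrangian condition, and hence exact. So there are functions $H_t$, with compact support in $\Omega$ and smooth in $t$, whose differentials along the projected patches are these sections. The flow of $H_t$ carries $e_{l,0}$ to $e_{l,t}$.
\end{proof}

For $m\geq1$ let $W_m$ be the quotient of $W$ by $R_{1/m}$. It carries a free action of $\R/\frac1m\Z$ with Hamiltonian $J$. Let $\cG_m\subseteq\cG$ consist of the maps generated by lifts of compactly supported Hamiltonians on $\cI\times W_m$. These maps commute with $R_{1/m}$.

\begin{lem}\label{lem:landing}
Let $h\in\cG$, let $m,N\geq 1$, let $v$ be allowed, let $\Delta\subset\cI$ be a compact interval, and let $P\subset Y$ be an open disc. Then there are
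\begin{itemize}
\item maps $h_0,h_1\in\cG_m$ and an arbitrarily $C^\infty$-small $u\in C_c^\infty(\cI\times P)$,
\item finitely many compact sets $U_i\subset\cB$ whose interiors cover $\Delta\times Y$,
\item boxes $Q_i\subset\cI\times W_m$ and rational numbers $s_{ia}$, $1\leq a\leq N$,
\end{itemize}
with the following properties. Here $\gamma=hh_0^{-1}$, and $\kappa:\cB\to\cI\times W_m$ is the projection of $\gamma^{-1}\iota_v$.
\begin{enumerate}
\item[(a)] The set $\kappa(U_i)$ lies in the interior of the core of $Q_i$.
\item[(b)] The sets $R_{s_{ia}}\overline{Q_i}$ are pairwise disjoint. They and the support of a Hamiltonian generating $h_1$ are disjoint from $\bigcup_i\kappa(U_i)$.
\item[(c)] There are pairwise disjoint compact sets $V_{ia}\subset\cI\times P$ with
$$\gamma h_1R_{s_{ia}}\gamma^{-1}\iota_v(U_i)=\iota_{v+u}(V_{ia}).$$
\end{enumerate}
\end{lem}
\begin{proof}
Choose a compact interval $\Delta'\subset\cI$ with $\Delta\subset\interior\,\Delta'$, and put $\mathcal O=\kappa(\Delta'\times Y)$. For any choice of $h_0$, the map $\kappa$ is an immersion and each $\kappa(I,\cdot)$ is a Lagrangian immersion into $W_m$.

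\textit{Step 1: we choose $h_0$ so that each orbit of $R$ meets $\mathcal O$ in a countable set.} Put $\varphi_I=J\circ\kappa(I,\cdot)$. Suppose that critical points of $\varphi_I$ accumulate at $y$, with limiting unit direction $\xi$ in a chart. Taylor expansion of $d\varphi_I$ and of $d\varphi_I(\xi)$ at $y$ gives
\begin{equation}\label{eq:jets}
d\varphi_I=0,\qquad d^2\varphi_I(\xi,\cdot)=0,\qquad d^3\varphi_I(\xi,\xi,\xi)=0\qquad\text{at }y.
\end{equation}
These are $2n+1$ independent linear conditions on the $3$-jet, whereas $(I,y,\xi)$ ranges over a space of dimension $2n$. Varying $h_0$ from the identity by a Hamiltonian $H$ changes $\varphi_I$ at the rate $-(X_JH)\circ\kappa(I,\cdot)$. Since $X_J$ has no zeros, this variation can have any $3$-jet at a given point. By compactness there is a finite-dimensional family of maps $h_0$ for which the $3$-jet depends submersively on the parameter at every point of $\Delta'\times Y$. By Sard's theorem, applied in finitely many charts, \eqref{eq:jets} has no solution over $\Delta'$ for almost every small parameter. Fix such an $h_0$. Then each $\varphi_I$ with $I\in\Delta'$ has finitely many critical points.

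Now consider the set of $y$ for which $\kappa(I,y)$ lies on a given orbit. At a non-isolated point of this set, $X_J$ is tangent to the immersed Lagrangian, so $d\varphi_I=0$. The set is therefore countable.

\textit{Step 2: the function $u$.} Let $\kappa'$ be the projection of $\gamma^{-1}\iota_{v+u}$. We choose $u$ so that
\begin{equation}\label{eq:free}
\kappa'(\{I\}\times P)\not\subset\mathcal O\qquad\text{for every }I\in\Delta'.
\end{equation}
Take a smaller coordinate disc $P'$. Let $u$ be the linear function $b\cdot y$, with $b\in\R^n$ small, multiplied by a fixed cutoff equal to $1$ near $\Delta'\times\overline{P'}$. There the map $(b,I,y)\mapsto\kappa'(I,y)$ is a local diffeomorphism. The preimage of $\mathcal O$ thus lies in countably many submanifolds of dimension $n+1$. By Sard's theorem, for almost every $b$ its slice lies in countably many curves. As $n\geq2$, the slice contains no disc $\{I\}\times P'$. This gives \eqref{eq:free}.

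\textit{Step 3: the pieces and the times.} Give $\cI\times W_m$ an invariant metric, and let $\mathcal K$ be the union of the orbits meeting $\kappa(\Delta\times Y)$. For $t>0$ let $\Theta(t)$ be the supremum over $z\in\mathcal K$ of the measure of
$$\{s\in[0,1/m]\mid\dist(R_sz,\mathcal O)\leq t\}.$$
This measure is upper semicontinuous in $z$, and by Step 1 it decreases to $0$ with $t$. By Dini's theorem, $\Theta(t)\to0$ as $t\to0$. Fix $t_0$ with $\Theta(t_0)<1/(2m)$, and let $\mathcal K_0=\{z\in\mathcal K\mid\dist(z,\mathcal O)\geq t_0\}$.

Let $\eta>0$ be small. The constants in this step do not depend on $\eta$. Take a maximal $\eta$-separated set $\{b_i\}$ in $\Delta\times Y$ and put $z_i=\kappa(b_i)$. Let $U_i$ be the product of the closed interval $\Delta_i$ and the closed disc of radius $2\eta$ centred at the two components of $b_i$. Since $dJ\neq0$, the projection of $\mathcal K$ to $W_m$ is covered by finitely many Darboux charts in which $J$ is a coordinate. Rescaling a conjugate pair of coordinates that does not contain $J$, we obtain boxes $Q_i$ that satisfy (a) and lie in the balls $B(z_i,C\eta)$.

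We choose the $s_{ia}$ one after another, so that the points $R_{s_{ia}}z_i$ have distance more than $t_0$ from $\mathcal O$ and more than $3C\eta$ from one another. The first condition excludes a closed subset of $[0,1/m]$ of measure less than $1/(2m)$. Since the action is free, a point $R_{s_{i'a'}}z_{i'}$ chosen earlier excludes a closed set of measure $O(\eta)$. It excludes nothing unless $z_{i'}$ is within $3C\eta$ of the orbit of $z_i$. For each such $i'$, that orbit spends a time at least proportional to $\eta$ in $B(z_{i'},4C\eta)$. These balls lie within $4C\eta$ of $\mathcal O$. They have bounded overlap, because $\kappa$ is an immersion and the $b_{i'}$ are $\eta$-separated in a compact set. So there are $O(\Theta(4C\eta)/\eta)$ such indices $i'$, and all earlier points together exclude measure $O(N\Theta(4C\eta))$. For small $\eta$ this is less than $1/(2m)$. The remaining set is open and non-empty, so it contains a rational number.

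\textit{Step 4: the map $h_1$.} Let $\Omega=(\interior\,\Delta'\times W_m)\setminus\mathcal O$. Each slice $\{I=\mathrm{const}\}$ of $\Omega$ is connected, being the complement of a compact immersed submanifold of codimension $n\geq2$. By \eqref{eq:free}, each $z\in\mathcal K_0$ can be joined within its slice to a point of $\kappa'(\cI\times P)$. Thickening such a path gives an open interval $\Delta_z$, a connected open set $W_z\subset W_m$ and a disc $P_z\subset P$ such that $z\in\Delta_z\times W_z\subset\Omega$ and $\kappa'$ embeds $\Delta_z\times P_z$ in $\Delta_z\times W_z$. These sets do not depend on $\eta$, and $\mathcal K_0$ is compact. If $\eta$ is small enough, each $R_{s_{ia}}\overline{Q_i}$ therefore lies in one of the products $\Delta_z\times W_z$.

For each $(i,a)$ in turn, choose $y_{ia}$ in the corresponding disc $P_z$ so that the curve $\kappa'(\Delta_i\times\{y_{ia}\})$ misses the curves chosen before. This is possible because the bad points form a set of Hausdorff dimension at most $1$. Let $V_{ia}$ be the product of $\Delta_i$ and a small closed disc about $y_{ia}$. Then the maps $R_{s_{ia}}\gamma^{-1}\iota_v|_{U_i}$ and the maps $\gamma^{-1}\iota_{v+u}|_{V_{ia}}$ define two families of separated patches in $\Omega$. Corresponding axes are homotopic, since they lie in the same product $\Delta_z\times W_z$. Lemma \ref{lem:patch} gives a map taking the first family to the second. Lifting its Hamiltonian, we obtain $h_1\in\cG_m$ satisfying (b). Since $U_i$ is connected, (c) holds after adding a multiple of $1/m$ to $s_{ia}$. This does not affect (b).
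\end{proof}

\subsection{Keeping earlier returns}

\begin{lem}\label{lem:stable}
Let $r\geq3$. Let $\Phi_\nu$ and $\Phi$ be diffeomorphisms of $\cP(W)$ generated by Hamiltonians $H_\nu\to H$ in $C^r_{\mathrm{loc}}$, and let $v_\nu\to v$ in $C^r_{\mathrm{loc}}$ be allowed functions. Let $U\subset\cB$ be compact and $O\subset\cB$ open, and suppose that $\Phi\iota_v$ maps a neighborhood of $U$ into $\iota_{v'}(O)$. Then there are smooth functions $w_\nu\to0$ in $C^{r-1}$, supported in a fixed compact subset of $O$, such that for large $\nu$ the map $\Phi_\nu\iota_{v_\nu}$ takes a neighborhood of $U$ into $\iota_{v'+w_\nu}(O)$.
\end{lem}
\begin{proof}
Let $\lambda=I\,d\theta+\zeta\,dy$, so that $\iota_v^*\lambda=d(v-I\partial_Iv)$. The embeddings $e_\nu=\Phi_\nu\iota_{v_\nu}$ converge to $e=\Phi\iota_v$ in $C^{r-1}_{\mathrm{loc}}$. Adding the action integrals of the Hamiltonian isotopies, we get $e_\nu^*\lambda=da_\nu$ and $e^*\lambda=da$ with $a_\nu\to a$ in $C^{r-1}_{\mathrm{loc}}$.

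Let $\psi_\nu$ and $\psi$ be the projections of $e_\nu$ and $e$ to $\cB$, restricted to a small neighborhood of $U$. Then $\psi$ is an open embedding. So is $\psi_\nu$ for large $\nu$, and $\psi_\nu^{-1}\to\psi^{-1}$ in $C^{r-1}$ on a fixed neighborhood $O'\subset O$ of $\psi(U)$. On $O'$, the section $e_\nu\psi_\nu^{-1}$ is obtained from $e\psi^{-1}=\iota_{v'}$ by adding $(-b_\nu,\beta_\nu)$ to $(\theta,\zeta)$, where $b_\nu$ is real valued and $b_\nu,\beta_\nu\to0$ in $C^{r-1}$. Comparing the two pullbacks of $\lambda$ gives
$$b_\nu\,dI+\beta_\nu=d\big(a_\nu\psi_\nu^{-1}-a\psi^{-1}+Ib_\nu\big).$$
Let $w_\nu$ be the function in parentheses, multiplied by a fixed cutoff that is supported in $O'$ and equals $1$ near $\psi(U)$.
\end{proof}

\subsection{The induction}

Fix pairwise disjoint open discs $P_1,P_2,\ldots\subset Y$ and compact intervals $\Delta^{(1)}\subset\Delta^{(2)}\subset\cdots$ with union $\cI$. Let $u_0(I,y)=b(I)u_*(y)$, where $b\in C^\infty(\R)$ is small, positive on $\cI$ and zero elsewhere. The fixed set of $R$ is invariant under fibrewise scaling, so $u_0$ is allowed.

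\begin{defin}[return system]
A \textit{return system of depth $j$} consists of the following data.
\begin{enumerate}
\item[(1)] A number $\alpha\in\Q$ and a function $F\in C_c^\infty((1,2)\times\cI\times W)$ such that $\alpha\tau J+F$ generates $hR_\alpha h^{-1}$ for some $h\in\cG$. We put $f=\Sigma hR_\alpha h^{-1}$.
\item[(2)] Functions $u_i\in C_c^\infty(\cI\times P_i)$, $1\leq i\leq j$, such that each $v_i=u_0+\dots+u_i$ is allowed.
\item[(3)] For each $1\leq i\leq j$, a finite list of pairs $(U,k)$, called the \textit{rules of level $i$}. The sets $U\subset\cB$ are compact and cover $\Delta^{(i)}\times Y$, and the integers $k$ satisfy $(-1)^ik>0$. For each rule, $f^k\iota_{v_{i-1}}$ maps a neighborhood of $U$ into $\iota_{v_i}(\cI\times P_i)$. The sets $f^k\iota_{v_{i-1}}(U)$ belonging to different rules of level $i$ are disjoint.
\end{enumerate}
\end{defin}

\begin{prop}\label{prop:step}
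Let $r_1\geq1$. From a return system of depth $j-1$ one can obtain a return system of depth $j$ with the same rules at the levels below $j$. The changes in $\alpha$, $F$ and $u_1,\dots,u_{j-1}$, as well as the new function $u_j$, can be made arbitrarily small in $C^{r_1}$.
\end{prop}
\begin{proof}
Put $r=r_1+j+2$, let $N=N(r)$, and let $m$ be the denominator of $\alpha$. Apply Lemma \ref{lem:landing} to $h$, $m$, $N$, $v_{j-1}$, $\Delta^{(j)}$ and $P_j$, with $u$ small. Adding integers to the $s_{ia}$, we arrange that $0<(-1)^js_{ia}\leq1$. Choose compact sets $U_i'\subset\interior\,U_i$ that cover $\Delta^{(j)}\times Y$. All of this is now fixed. Let $\nu\to\infty$ through common multiples of $m$ and the denominators of the $s_{ia}$. Put
$$T=\nu^{2r},\qquad\alpha_\nu=\alpha+1/T,\qquad k_{ia}=s_{ia}T.$$
Then $k_{ia}$ is a multiple of $m$, so $R_{\alpha_\nu}^{k_{ia}}=R_{s_{ia}}$.

\textit{The new map.} Proposition \ref{prop:box} covers the core of $Q_i$ by compact sets $E_{ia}$. It also gives maps $h_{ia}$, generated in $Q_i$, that agree with $\Sigma^{-k_{ia}}$ near $E_{ia}$. Boxes are simply connected, so the same holds for the lifts of these maps to $\cG_m$. Let $h_\nu\in\cG_m$ be the product of the maps $R_{s_{ia}}h_{ia}R_{-s_{ia}}$. Their supports are disjoint by (b), so $\|J\circ h_\nu^{-1}-J\|_{C^r}=O(T/\nu)$. Put
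$$\gamma_\nu=\gamma h_1h_\nu,\qquad K_\nu=J\circ\gamma_\nu^{-1},\qquad f_\nu=\Sigma\gamma_\nu R_{\alpha_\nu}\gamma_\nu^{-1}.$$
Since $h_0$, $h_1$ and $h_\nu$ commute with $R_\alpha$,
$$\gamma_\nu R_{\alpha_\nu}\gamma_\nu^{-1}=(hR_\alpha h^{-1})\circ(\gamma_\nu R_{1/T}\gamma_\nu^{-1}).$$
The second factor is the time-one map of $K_\nu/T$. Let $\phi_t$ be the isotopy generated by $\alpha\tau J+F$. Then the product is generated by $\alpha_\nu\tau J+F_\nu$, where
$$F_\nu=F+T^{-1}\tau(t)\big(K_\nu\circ\phi_t^{-1}-J\big).$$
The last term has support in a fixed compact set, because outside a fixed invariant compact set $K_\nu=J$ and $\phi_t$ is a rotation. The maps $\gamma$, $h_1$ and $\phi_t$ do not depend on $\nu$, so $\|F_\nu-F\|_{C^r}=O(1/\nu)$.

\textit{The old rules.} We correct the levels $l=1,\dots,j-1$ in this order, starting from $v_0^\nu=u_0$. Suppose that $v^\nu_{l-1}\to v_{l-1}$ in $C^{r-l+1}$. Apply Lemma \ref{lem:stable} to each rule $(U,k)$ of level $l$, with $\Phi_\nu=f_\nu^k$ and $v'=v_l$. The images of these rules are disjoint, so we can use disjoint open sets $O\subset\cI\times P_l$. Add all the resulting functions $w_\nu$ to $u_l$, and call the sum $u_l^\nu$. The corrections at lower levels vanish on $\cI\times P_l$. Hence the rules of level $l$ hold for $f_\nu$, $v^\nu_{l-1}$ and $v^\nu_l=v^\nu_{l-1}+u_l^\nu$. Their images remain disjoint for large $\nu$, and $v_l^\nu\to v_l$ in $C^{r-l}$.

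\textit{The new rules.} Write $\iota^\nu=\iota_{v^\nu_{j-1}}$. The maps $\Phi_{ia}=\gamma h_1R_{s_{ia}}\gamma^{-1}$ do not depend on $\nu$. By (c) and the same use of Lemma \ref{lem:stable}, there are $u_j^\nu\in C_c^\infty(\cI\times P_j)$, converging to $u$ in $C^{r-j}$, such that $\Phi_{ia}\iota^\nu$ maps a neighborhood of $U_i'$ into $\iota_{v_j^\nu}(\cI\times P_j)$. The sets $\Phi_{ia}\iota^\nu(U'_i)$ are pairwise disjoint for large $\nu$.

Let $\kappa_\nu$ be the projection of $\gamma^{-1}\iota^\nu$ to $\cI\times W_m$. It converges to $\kappa$. For large $\nu$, (a) and (b) show that $\kappa_\nu(U_i)$ lies in the core of $Q_i$, and that $h_1$ and $h_\nu$ are the identity near it. The compact sets $U_{ia}=U_i'\cap\kappa_\nu^{-1}(E_{ia})$ therefore cover $\Delta^{(j)}\times Y$. Near $U_{ia}$, with $k=k_{ia}$ and $s=s_{ia}$, we have
\begin{align*}
f_\nu^k\iota^\nu&=\Sigma^k\gamma h_1h_\nu R_sh_\nu^{-1}h_1^{-1}\gamma^{-1}\iota^\nu
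=\Sigma^k\gamma h_1h_\nu R_s\gamma^{-1}\iota^\nu\\
&=\Sigma^k\gamma h_1\Sigma^{-k}R_s\gamma^{-1}\iota^\nu=\Phi_{ia}\iota^\nu.
\end{align*}
So the pairs $(U_{ia},k_{ia})$ are rules of level $j$. Any sufficiently large $\nu$ gives the required system.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:local}]
Start at depth $0$ with $\alpha=0$, $F=0$ and $h=\id$. Apply Proposition \ref{prop:step} repeatedly, with total change at the $j$-th step less than $2^{-j}\delta'$ in $C^{r_0+j}$, where $\delta'>0$ is small. Extend all functions by zero. Then $\alpha$, $F$, each $u_i$ and the sum of the $u_i$ converge in $C^\infty$. We keep the same letters for the limits, and put $v=\sum_{i\geq0}u_i$. For $i\geq1$, the differential $du_i$ vanishes outside $\cI\times P_i$. The maps $f$ converge on compact subsets of $\cP(T^*Y)$, so every rule $(U,k)$ of level $i$ satisfies
$$f^k\iota_{v_{i-1}}(U)\subset\iota_{v_i}(\cI\times\overline{P_i})=\iota_v(\cI\times\overline{P_i}).$$
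Let $(I,y)\in\cB$. The point $y$ lies in at most one disc $P_l$. For all large $i$ we thus have $\iota_v(I,y)=\iota_{v_{i-1}}(I,y)$ and $I\in\Delta^{(i)}$. Taking $i$ even and then odd, we see that $\iota_v(I,y)$ has a positive and a negative iterate in $\iota_v(\cB)$.

If $u_0$ and $\delta'$ are small, the time-one map $\psi$ of $-v\,\chi(3|\zeta|/\varepsilon)$ takes $\Lambda$ to $\iota_v(\cB)$. Add to $F$ the term
$$\big(\tau(t-1)-\tau(t+1)\big)\,v(I,y)\,\chi(3|\zeta|/\varepsilon).$$
This replaces $f$ by $\psi^{-1}f\psi$, which has the required property. The norm bound holds if $u_0$ and $\delta'$ are small enough.
\end{proof}

\section{The Finsler Examples}\label{sec:examples}

Let $M$ be $S^1\times S^m$ with $m=4k$, or $S^2\times S^m$ with $m\geq3$. Both factors are unit spheres, and $x=(x_1,x_2)$. We first introduce coordinates in which the product geodesic flow is a shear.

Identify $T^*S^m$ with $TS^m\subset\R^{m+1}\times\R^{m+1}$. Let $(q,p)$ be a non-zero covector whose great circle does not lie in $x_2^\perp$. Let $c$ be the point of this circle nearest to $x_2$, and let $z\in S^{m-1}\subset x_2^\perp$ be the unit velocity at $c$. Define $B$, $t\in\TT$ and $\zeta\in T_z^*S^{m-1}$ by
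$$B=|p|,\qquad q=c\cos t+z\sin t,\qquad\zeta=-B\big(c-\langle c,x_2\rangle x_2\big).$$
Then $p=B(-c\sin t+z\cos t)$, and
$$p\cdot dq=B\,dt-B\,c\cdot dz=B\,dt+\zeta\cdot dz.$$
This identifies the set of such covectors symplectically with the subset $\{|\zeta|<B\}$ of $T^*(\TT\times S^{m-1})$. The non-zero covectors at $x_2$ correspond to $t=0$, $\zeta=0$.

If the first factor is $S^2$, we use the same coordinates on it and write $(\theta,I)$ in place of $(t,B)$. If it is $S^1$, we let $\theta$ be the angle measured from $x_1$ and $I$ its conjugate momentum. Put $Z=S^{4k-1}$ if $M=S^1\times S^{4k}$, and $Z=S^1\times S^{m-1}$ if $M=S^2\times S^m$. In both cases $T^*M$ contains the open set
$$\mathcal U=\big\{(\theta,I,t,B,z,\zeta)\in T^*(\TT\times\TT\times Z)\ \big|\ |\zeta|<\min(I,B)\big\}.$$
The covectors at $x$ with $I,B>0$ form the subset $\{\theta=t=0,\ \zeta=0\}$ of $\mathcal U$. On all of $T^*M$, the squared norm of the product metric is $I^2+B^2$.

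\begin{lem}\label{lem:actions}
The manifold $Z$ carries two commuting free isometric circle actions with the following property. On the quotient by either one, the other induces an admissible action, after division by its finite kernel.
\end{lem}
\begin{proof}
On $S^{4k-1}\subset\CC^k\times\CC^k$ take the actions $(e^{2\pi is}z_1,e^{\pm2\pi is}z_2)$. Complex conjugation of $z_2$ exchanges them, so it suffices to consider one quotient. This is $\CC P^{2k-1}$, with the effective action $[z_1:e^{2\pi is}z_2]$, which is free outside $\{z_1=0\}\cup\{z_2=0\}$. A fixed covector lies over this set and annihilates its normal directions. The function $u_*=\operatorname{Re}\langle z_1,z_2\rangle$, formed with the Hermitian product on unit representatives, has non-zero normal derivative at every point of the set.

For $Z=(\R/\Z)\times S^{m-1}$, write $\R^m$ as $\CC^l$ or $\CC^l\oplus\R$, and let $\varrho_s$ be multiplication by $e^{2\pi is}$ on $\CC^l$. Take the actions $(a+s,z)$ and $(a+s,\varrho_sz)$. Both quotients are $S^{m-1}$, with the action $\varrho_{\pm s}$. The only fixed covectors are the zero covectors at the two poles, which exist when $m$ is odd. So the real part of the first complex coordinate serves as $u_*$.
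\end{proof}

Theorem \ref{thm:local} needs a rotation that is constant over a whole interval of values of $I$, whereas our perturbation has to die out as $I$ tends to $0$ or $1$. The two actions resolve this. We use them on alternate intervals, and switch each one off on the neighboring intervals, where it acts trivially on the quotient.

\begin{thm}\label{thm:examples}
Let $M$ be one of the following manifolds and let $x\in M$.
\begin{enumerate}
\item[(i)] $M=S^1\times S^{4k}$ with $k\geq1$.
\item[(ii)] $M=S^2\times S^m$ with $m\geq3$.
\end{enumerate}
Then there are Finsler metrics, arbitrarily $C^\infty$-close to the product metric on its unit tangent bundle, for which $M$ is a $Z^x$ manifold. In case (i) they can be chosen reversible.
\end{thm}
\begin{proof}
\textit{The metric.} Let $\rho(I)=2\pi I/\sqrt{1-I^2}$. For $i\in\Z$ define $I_i\in(0,1)$ by $\rho(I_i)=2\pi\cdot2^i$, and put $\cI_i=(I_i,I_{i+1})$. Index the two actions of Lemma \ref{lem:actions} by the parity of $i$. Let $Y_i$ be the Riemannian quotient of $Z$ by action $i+1$, and let $\pr_i:T^*Z\to T^*Y_i$ be restriction to the horizontal spaces. Let $J_i$ be the momentum of action $i$, scaled so that on $\{J_{i+1}=0\}$ it descends to the Hamiltonian $J$ of the admissible action on $Y_i$. On $\{J_{i+1}=0\}$ the map $\pr_i$ is the symplectic reduction, and it preserves $|\zeta|$.

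Choose $\varepsilon_i>0$ with $10\varepsilon_i<\min(I,\sqrt{1-I^2})$ on $[I_{i-1},I_{i+2}]$. Choose cutoffs $c_i$ and $b_i$ such that $c_i=1$ near $\overline{\cI_i}$ with support in $(I_{i-1},I_{i+2})$, and $b_i=1$ on $[5\varepsilon_i,2]$ with support in $[4\varepsilon_i,3]$. Apply Theorem \ref{thm:local} to $\cI_i$, $\rho$, $Y_i$ and $\varepsilon_i$ to obtain $\alpha_i$ and $F_i$. Regarding $[0,3]$ as an arc of $\TT$, put
$$G_i=b_i(B)\,\chi(|\zeta|/\varepsilon_i)\Big(\alpha_i\,\tau(t)\,c_i(I)\,J_i+F_i\big(t,I,\pr_i(z,\zeta)\big)\Big)\in C_c^\infty(\mathcal U).$$
The cutoffs were fixed first, so $G_i$ and $BG_i$ can be made as small as we like in any prescribed $C^r$ norm on $T^*M$. We arrange that $G=\sum_iG_i$ and $BG=\sum_iBG_i$ converge in $C^\infty$ to small functions, and that $|G|<\frac12\sqrt{1-I^2}$ for $0<I<1$. Both sums vanish to infinite order on $\{I=0\}\cup\{B=0\}$. In case (i) we also add to $G$ its composition with the fibrewise map $p\mapsto-p$. This term is supported in $\{I\leq0\}$, and it makes $G$ even.

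The function
$$\mathcal H=I^2+(B+G)^2=(I^2+B^2)+2BG+G^2$$
is smooth on $T^*M$ and $C^\infty$-close to $I^2+B^2$. So $\{\mathcal H=1\}$ is fibrewise strongly convex, and it is the unit cosphere bundle of a Finsler metric close to the product metric. This metric is reversible in case (i). Up to a positive reparametrization, its geodesics are the projections of the orbits of $\mathcal H$ on $\{\mathcal H=1\}$.

\textit{The geodesics from $x$.} Since $G=0$ on $T_x^*M$, the unit covectors at $x$ satisfy $I^2+B^2=1$. If $I=0$ or $B=0$, the orbit is the same as for the product metric. It is a closed geodesic of one factor, so it returns.

Let $0<I<1$. Here the level set is given by $B-\sqrt{1-I^2}+G=0$, and $\frac12\sqrt{1-I^2}<B<\frac32$ on it. So near it $b_i(B)=1$ in every term that occurs. As long as an orbit stays in $\mathcal U$, we can parametrize it by $t$. The variables $(I,\theta,z,\zeta)$ then follow the time-dependent Hamiltonian $-\sqrt{1-I^2}+G$. In particular $I$ is constant, and the map from $t=0$ to $t=2\pi$ is the shear $\Sigma$ composed with the map generated by $G$. The geodesic is at $x$ whenever $t\in2\pi\Z$, $\theta=0$ and $\zeta=0$.

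Suppose that $I=I_i$. All the functions $F_l$ vanish to infinite order at this value, and the other terms of $G$ are linear in $\zeta$ near $\zeta=0$. So the orbit stays in $\{\zeta=0\}$, and $\theta$ advances by $\rho(I_i)\in2\pi\Q$ in each period. The geodesic returns to $x$ in both time directions.

Suppose that $I\in\cI_i$. Only $G_{i-1}$, $G_i$ and $G_{i+1}$ contribute. They are invariant under action $i+1$, so the orbit stays in $\{J_{i+1}=0\}$. The terms $G_{i\pm1}$ are smooth multiples of $J_{i+1}$ over $\cI_i$. On $\{J_{i+1}=0\}$ their Hamiltonian vector fields are therefore tangent to the orbits of action $i+1$. Hence the image of the orbit in $\cP(T^*Y_i)$ follows the Hamiltonian $-\sqrt{1-I^2}+\alpha_i\tau J+F_i$. It stays in the invariant set $\{|\zeta|\leq\varepsilon_i\}$, so the orbit stays in $\mathcal U$. By Theorem \ref{thm:local} it reaches $\{\theta=0,\ \zeta=0\}$ after a positive number of periods, and also after a negative number. Again the geodesic returns to $x$ in both time directions.

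This covers all covectors at $x$ in case (ii). In case (i), a geodesic with $I<0$ is the reverse of one with $I>0$, so it returns as well.
\end{proof}

\begin{rem}
In case (i) the first return times are necessarily unbounded, in agreement with the Riemannian theorem of \cite{Bau1}. If they were at most $T$, every minimizing segment from $o$ of length greater than $T$ in the universal cover would meet $\Gamma o$ at a non-conjugate point. As in Lemma \ref{lem:rays}, these segments would have only countably many initial vectors. They could not cover the complement of the closed ball of radius $T$, which is open and non-empty.
\end{rem}

\section{The Contact Case and Remaining Questions}\label{sec:contact}

\begin{cor}\label{cor:contact}
Let $M$ and $x$ be as in Theorem \ref{thm:examples}. There is a contact form for the standard contact structure on $S^*M$ such that every Reeb orbit starting on $S^*_xM$ returns to $S_x^*M$. Hence Conjecture \ref{conj} is false, and so is its extension to positive isotopies \cite[Conjecture 6.4]{Bau1}.
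\end{cor}
\begin{proof}
Restrict the Liouville form to the unit cosphere bundle of the metric of Theorem \ref{thm:examples}. Its Reeb flow is the geodesic flow, and every Reeb flow is a positive contact isotopy. The group $\pi_1(S^1\times S^{4k})$ is infinite. The manifold $S^2\times S^m$ is simply connected, and its cohomology ring is not generated by one element.
\end{proof}

The examples show that a Bott--Samelson theorem for Riemannian $Z^x$ manifolds cannot follow from contact topology alone, nor from variational arguments that apply equally to Finsler metrics. For the fundamental group, adding reversibility does not help. On the other hand, our construction perturbs the Hamiltonian by arbitrary functions of the momenta, and we do not know how to keep it quadratic. By Theorem \ref{thm:group}, the Riemannian problem now comes down to the following.

\begin{question}
Can a Riemannian $Z^x$ manifold of dimension at least $3$ have a fundamental group that is infinite and virtually cyclic, or one of intermediate growth? If the fundamental group is finite, must the universal cover have the integral cohomology ring of a CROSS?
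\end{question}

\end{document}
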